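\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Comb}{\mathrm{Comb}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\iv}[2]{\llbracket #1,#2\rrbracket}
\DeclareMathOperator{\tr}{tr}

\title[Collisions on arbitrary combs]{On the number of collisions on comb graphs with an arbitrary tooth profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
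We give a necessary and sufficient condition for two, or three, independent simple random walks to collide infinitely often on $\Comb(\Z,H)$. It holds for every profile $H:\Z\to\N_0$. We show that the probability of a collision above an interval is comparable, with universal constants, to the effective conductance of an explicit finite tree built from the tooth lengths. Apart from the case of a recurrent product chain, infinitely many collisions occur if and only if these conductances have a divergent sum over dyadic intervals. It follows that the collision properties are unchanged when the teeth are stretched by bounded factors. They are not monotone in the profile: in a family of wedge combs, lengthening the teeth leads from finitely many collisions to infinitely many, and back.
\end{abstract}
\maketitle

\section{Introduction}

This article is concerned with collisions of independent discrete-time simple random walks on the graph $\Comb(\Z,H)$. Here $H:\Z\to\N_0$ is a profile, the vertices are the pairs $(x,\ell)$ with $x\in\Z$ and $0\le\ell\le H_x$, and edges join nearest neighbours on the backbone $\Z\times\{0\}$ or on a common tooth $\{x\}\times\{0,\dots,H_x\}$. We determine exactly which profiles give infinitely many double or triple collisions.

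Krishnapur and Peres \cite{KP} discovered that two walks on the comb with infinite teeth meet finitely often, although this graph is recurrent. After a first result for finite teeth in \cite{CWZ}, Barlow, Peres and Sousi \cite{BPS} showed that for $H_x=\lfloor|x|^\alpha\rfloor$ there are infinitely many collisions exactly when $\alpha\le1$. Chen and Chen \cite{CC} found the sufficient condition $\sum_n(1\vee\max_{|x|\le n}H_x)^{-1}=\infty$, and proved that i.i.d.\ teeth of finite mean give infinitely many triple collisions. Croydon and De Ambroggio \cite{CD} located the transition for triple collisions among powers of $\log|x|$. The work closest to ours is that of De Ambroggio, Ng, Nitzschner and Scali \cite{DNNS}. They showed that $\gamma=2$ is critical for the profile $|x|\log^\gamma|x|$, so that the condition of \cite{CC} is not necessary. For i.i.d.\ teeth with tail exponent $\gamma$ they obtained infinitely many collisions for $\gamma>1/3$, finitely many for $\gamma<1/3$ (see also \cite{Koops}), and finitely many triple collisions for $\gamma\le1$. Each of these results is either a one-sided condition or concerns a one-parameter family. The criteria for general graphs in \cite{BPS,HP} are also only sufficient.

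\medskip
We now describe our results. Fix $k\in\{2,3\}$; four or more walks collide finitely often on every infinite connected graph of bounded degree, see \cite{CD}. Under $P_u$ we run $k$ independent walks from the vertex $u$. A \emph{collision} is a time at which all $k$ occupy the same vertex. The comb has the \emph{infinite $k$-collision property} if there are $P_0$-almost surely infinitely many collisions. Otherwise there are almost surely finitely many. For $D\subseteq\Z$, let $\Col(D)$ be the event that a collision occurs at some $(x,\ell)$ with $x\in D$.

The criterion uses the following functions of $H$. For real $h\ge1$, which represents the time scale $h^2$, put
\begin{equation}\label{eq:r}
m_h(x)=(H_x+1)\wedge h,\qquad r_h(x)=\min\Big\{r\in\N:\ r\sum_{|y-x|\le r}m_h(y)\ge h^2\Big\}.
\end{equation}
For integers $a\le b$ and $a<x,y<b$, let $G_{a,b}(x,y)=(x\wedge y-a)(b-x\vee y)/(b-a)$, and set
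\begin{equation}\label{eq:sigma}
\begin{split}
\sigma_h(a,b)&=\sum_{a<x<b}G_{a,b}(x,x)m_h(x)^3+\sum_{a<x,y<b}G_{a,b}(x,y)^2m_h(x)m_h(y),\\
\hh(a,b)&=\min\{h\ge1:\ \sigma_h(a,b)\le h^4\}.
\end{split}
\end{equation}
Informally, $r_h(x)$ is the horizontal range of a walk near $x$ in time $h^2$, and $\hh(a,b)^2$ is the spread of the time needed to cross from $a$ to $b$. The \emph{centre} of $\iv ab=[a,b]\cap\Z$ is the least $z\in\iv ab$ with $\hh(a,z)\ge\hh(z,b)$. For this $z$ and $t\ge0$ we define $\hh_*(a,b)=\hh(a,z)$ and, with $r/0=\infty$,
\begin{equation}\label{eq:K}
\begin{split}
\Gamma_h(a,b)&=r_h(z)\Big(1\wedge\frac{r_h(a)}{z-a}\Big)\Big(1\wedge\frac{r_h(b)}{b-z}\Big),\\
K(a,b;t)&=\int_{t\vee\hh_*(a,b)}^\infty\Gamma_h(a,b)^k\,h^{1-2k}\dd h .
\end{split}
\end{equation}
These quantities are extended symmetrically to $a>b$, and we omit $t$ when $t=1$. In Theorem~\ref{thm:Green} we show that $K(a,b)$ is comparable to the expected number of collisions at $(b,0)$ of walks started from $(a,0)$. In particular, the product chain is recurrent exactly when $K(0,0)=\int_1^\infty r_h(0)^kh^{1-2k}\dd h$ is infinite.

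Suppose that $K(0,0)<\infty$. For $0\le x\le y$ and finite intervals $I\subseteq\N$, put
\begin{equation}\label{eq:M}
M(x,y;t)=\frac{K(x,y;t)}{K(0,y;t)},\qquad M[I]=\min\{M(x,y):x,y\in I,\ x\le y\}.
\end{equation}
To a finite interval $D\subseteq\N$ we associate an electrical network in two steps.
\begin{enumerate}
\item Start from the partition of $D$ into singletons. Repeatedly merge two adjacent blocks whose union has the largest value of $M[\cdot]$ (the leftmost such pair), until $D$ is reached. Join each block $I\neq D$ to the block $I'$ into which it was merged by a wire of resistance $M[I]-M[I']$. Join $D$ to a \emph{root} by a wire of resistance $M[D]$.
\item A \emph{piece} is a pair $\xi=(x,i)$ with $x\in D$, $i\in\N_0$ and $2^i\le H_x+1$. It stands for the part of the tooth at heights of order $2^i$. Let $\chi_i=1$ if $k=2$ and $\chi_i=2^i/(i+1)$ if $k=3$, and put
\begin{equation}\label{eq:rhos}
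\rho(\xi)=M(x,x;2^i)\wedge M(x,x),\qquad s(\xi)=\frac1{\chi_iK(0,x;2^i)}.
\end{equation}
For each piece, take the point at resistance $\rho(\xi)$ from the root on the path to $\{x\}$, and connect it to the \emph{ground} by a resistance $s(\xi)$.
\end{enumerate}
Let $\cC(D)$ be the effective conductance between the root and the ground. It is obtained by finitely many applications of the series and parallel laws. For $D\subseteq-\N$ we use the reflected profile. Finally, let $D_n=\iv{2^n}{2^{n+1}-1}$. Our main result, Theorem~\ref{thm:Main}, states that with universal constants
\begin{equation}\label{eq:main1}
c\,\cC(D)\le P_0(\Col(D))\le C\,\cC(D),
\end{equation}
and that
\begin{equation}\label{eq:main2}
\begin{minipage}{0.82\textwidth}
for every $H$, $\Comb(\Z,H)$ has the infinite $k$-collision property if and only if $K(0,0)=\infty$ or $\sum_{n\ge0}\big(\cC(D_n)+\cC(-D_n)\big)=\infty$.
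\end{minipage}
\end{equation}

We draw three consequences. By Corollary~\ref{cor:Stable},
\begin{equation}
\begin{minipage}{0.82\textwidth}
if $(H'+1)/(H+1)$ is bounded away from $0$ and $\infty$, then $\Comb(\Z,H)$ and $\Comb(\Z,H')$ have the same double and triple collision properties.
\end{minipage}
\end{equation}
Next, take teeth of length $|x|\log^a|x|$ for $x<0$ and $x\log^bx$ for $x>0$, where $0\le b\le a$. By Theorem~\ref{thm:Wedge},
\begin{equation}\label{eq:wedge}
\begin{minipage}{0.82\textwidth}
two walks collide infinitely often if and only if $a\le2\vee\big((b+\frac32)\wedge(3-\frac b2)\big)$.
\end{minipage}
\end{equation}
The case $a=b$ is the transition of \cite{CC,DNNS}. For $a=9/4$, there are infinitely many collisions exactly when $3/4\le b\le3/2$, so the property is monotone in the profile in neither direction. Last, let $H_x$ be $|x|^\alpha$ times an i.i.d.\ variable with tail exponent $\gamma\in(0,1)$, where $\alpha\in[0,1]$. By Theorem~\ref{thm:Random},
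\begin{equation}
\begin{minipage}{0.82\textwidth}
two walks collide infinitely often if and only if $\gamma(3-2\alpha)\ge1$.
\end{minipage}
\end{equation}
This curve joins the thresholds of \cite{BPS} and \cite{DNNS}. Its endpoint $(\alpha,\gamma)=(0,1/3)$ is the critical case conjectured in \cite{DNNS}.

\medskip
Let us comment on the proofs. By the theorem of Benjamini, Pemantle and Peres \cite{BPP}, $P_0(\Col(D))$ is comparable to a capacity for the Martin kernel of the product chain. There are two difficulties: finding this kernel on an arbitrary comb, and computing the capacity.

For the first, we avoid pointwise heat kernel bounds. We bound the $\ell^k$ norm in time of the heat kernel from below by its concentration function, and from above by the modulus of its generating function on the unit circle. A determinant estimate shows that the two bounds match. The variance-like quantity \eqref{eq:sigma} appears because walks meet when their travel times agree, however long these times are. The centre in \eqref{eq:K} accounts for a fast passage through one heavy cluster of teeth.

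For the second, we observe that the modulus of a first passage generating function on a tree is monotone in the frequency. This makes the Martin kernel monotone along the backbone, and so comparable in energy to a tree kernel. The teeth require a further argument, given in Proposition~\ref{prop:Tree}.

Several ingredients are borrowed. The scale $r_h$ is a version of Otelbaev's function from Sturm--Liouville theory. Teeth are cut into dyadic pieces in \cite{KP,BPS}. Capacities on trees were related to conductances by Lyons \cite{Lyons}, and translation invariant kernels are compared with tree kernels in \cite{PP}. The step from \eqref{eq:main1} to \eqref{eq:main2} is modelled on the Wiener test of \cite{Lamperti}.

\medskip
The article is organized as follows. Section~\ref{sec:Notation} contains notation and general tools. Section~\ref{sec:Green} estimates the Green's function of the product chain. In Section~\ref{sec:Main} we prove \eqref{eq:main1} and \eqref{eq:main2}, and in Section~\ref{sec:Examples} we derive the two phase diagrams.

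The letters $c,C$ denote positive constants which may change from line to line. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. Constants are universal, except in Corollary~\ref{cor:Stable} and in the examples of Section~\ref{sec:Examples}, where they may depend on the parameters.

\section{Notation and useful results}\label{sec:Notation}

Let $V$ be the vertex set of the comb. We identify $x\in\Z$ with $(x,0)$. For a single walk $X$, let $\tau_v$ be the hitting time of $v$ and $f_{u,v}(n)=P_u(\tau_v=n)$. For $B\subseteq V$ put $p_n^B(u,v)=P_u(X_n=v,\ X_0,\dots,X_n\in B)/\deg(v)$, and $p_n=p^V_n$. We regard $f_{u,v}$ and $p^B(u,v)$ as sequences in $n$. The comb is a recurrent tree, so for $v'$ on the geodesic from $u$ to $v$,
\begin{equation}\label{eq:conv}
f_{u,v}=f_{u,v'}*f_{v',v},\qquad p(u,v)=f_{u,v'}*p(v',v)=f_{u,v'}*p(v',v')*f_{v,v'}.
\end{equation}
The expected number of collisions at $v$ under $P_u$ is $\deg(v)^k\cG(u,v)$, where
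\[
\cG(u,v)=\sum_{n\ge0}p_n(u,v)^k .
\]
The event of infinitely many collisions is invariant under finite permutations of the i.i.d.\ $k$-tuples of excursions from $0$. By the Hewitt--Savage law it has probability $0$ or $1$ (see also \cite[Proposition 2.1]{BPS}).

By \cite[Theorem 2.2]{BPP}, a transient Markov chain with Green's function $g$, started at $o$, visits a set with probability between $\frac12\mathrm{Cap}$ and $\mathrm{Cap}$. Here $1/\mathrm{Cap}$ is the least energy of a probability measure on the set for the kernel $g(u,v)/g(o,v)$. Thus, if $\cG(0,0)<\infty$,
\begin{equation}\label{eq:BPP}
P_0(\Col(D))^{-1}\asymp\inf_\mu\sum_{u,v}\mu(u)\mu(v)\frac{\cG(u,v)}{\cG(0,v)},
\end{equation}
where $\mu$ ranges over the probability measures on the vertices above $D$.

We record some elementary properties of \eqref{eq:r}--\eqref{eq:K}. Write $m_h(J)=\sum_{x\in J}m_h(x)$. For $\Lambda\ge1$ we have $m_{\Lambda h}\le\Lambda m_h$, and hence $\sigma_{\Lambda h}\le\Lambda^3\sigma_h$. In particular $\sigma_h(a,b)\le h^4$ for all $h\ge\hh(a,b)$.

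\begin{lem}\label{lem:Scales}
\begin{enumerate}
\item $r_h(x)$ is nondecreasing and unbounded in $h$, and $|r_h(x)-r_h(y)|\le|x-y|$.
\item $\Gamma_h(x,y)$ is nondecreasing in $h$. It is at most $2(r_h(x)\wedge r_h(y))$ and at most $4r_h(x)r_h(y)/|x-y|$. Moreover $K(x,y;2t)\ge4^{1-k}K(x,y;t)$.
\item If $z$ is the centre of $\iv ab$, then $\hh(z,b)\le\hh_*(a,b)\le\hh(a,b)$ and $\hh_*(a,b)\lesssim\hh(z,b)$.
\item If $(b-a)m_h(\iv{a+1}{b-1})\le h^2$, then $\hh(a,b)\le h$. In particular $\hh(a,b)\le(b-a)^2$ for $a<b$.
\item If $x\ge8$ and $\hh_*(0,x)\le h$, then some interval $J\subseteq[x/8,x]$ with at least $x/8$ sites satisfies $x\,m_h(J)\le32h^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{eq:r}, since $m_h/h^2$ decreases to $0$. By (1), the product of $r_h(z)$ and $1\wedge(r_h(x)/|x-z|)$ is at most $2r_h(x)$, and likewise for $y$. As one of $|x-z|$, $|y-z|$ is at least $|x-y|/2$, the bounds on $\Gamma_h$ follow. The bound on $K$ follows by substituting $2h$ for $h$.

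For (3), note that $G_{a,b}$, and so $\hh(a,b)$, increases with the interval. We have $G_{a,b+1}\le2G_{a,b}$ on $\iv{a+1}{b-1}^2$ and $G_{a,b+1}(b,b)\le1$. The kernel $G_{a,b+1}(x,y)^2$ is positive semidefinite, so $\sigma_h(a,b+1)\le8\sigma_h(a,b)+3h^3$. Hence adding a site at either end multiplies $\hh$ by at most $11$. If $z>a$, then $\hh(a,z)\le11\hh(a,z-1)<11\hh(z-1,b)\le121\hh(z,b)$. If $z=a$, then $\hh_*(a,b)=1$.

Part (4) follows from $G_{a,b}\le(b-a)/4$ and $m_h\le h$. For (5), take the longer of the two intervals into which the centre divides $\iv0x$, and let $J$ be its middle half. The corresponding kernel $G$ is at least $x/32$ on $J^2$.
\end{proof}

For a nonnegative sequence $a=(a_n)_{n\ge0}$, let $\hat a(w)=\sum_na_nw^n$, extended to the unit circle by radial limits. For $h\ge1$ put
\[
Q_h(a)=\sup_{t}\sum_{t\le n<t+h^2}a_n,\qquad\Phi_h(a)=\big|\hat a(e^{\mathrm i/h^2})\big| .
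\]
Then $Q_h(a*b)\ge\frac12Q_h(a)Q_h(b)$ and $\Phi_h(a*b)=\Phi_h(a)\Phi_h(b)$. For $v\in B$ define
\begin{equation}\label{eq:R}
R_h^B(v)^{-1}=\inf\Big\{\sum_{\{u,u'\}\text{ edge}}(F(u)-F(u'))^2+h^{-2}\sum_u\deg(u)F(u)^2\Big\},
\end{equation}
the infimum being over $F$ with finite support in $B$ and $F(v)=1$. Along a path of $\lceil h\rceil$ vertices from $v$, such an $F$ either stays above $1/2$ or drops by $1/2$. Hence $R^B_h(v)\lesssim h$.

\begin{lem}\label{lem:Spectral}
We have $\Phi_h(p^B(v,v))\lesssim R_h^B(v)\lesssim Q_h(p^B(v,v))$. If $a=p^B(v,v)$ or $a=f_{u,v}$, then $|\hat a(e^{\mathrm i\theta})|$ is nonincreasing in $\theta\in(0,\pi/2]$.
\end{lem}

\begin{proof}
Let $a=p^B(v,v)$. The graph is bipartite, so the spectral theorem gives $\hat a(w)=\int_{[0,1]}(1-w^2\lambda)^{-1}\nu(\mathrm d\lambda)$ for a finite measure $\nu$. The variational formula for the resolvent gives $R^B_h(v)=w\hat a(w)$ with $w=(1+h^{-2})^{-1}$. This is at most $2Q_h(a)$, and is comparable to $\int(1-\lambda+h^{-2})^{-1}\nu(\mathrm d\lambda)$. The first claim now follows from
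\begin{equation}\label{eq:circle}
|1-e^{2\mathrm i\theta}\lambda|^2=(1-\lambda)^2+4\lambda\sin^2\theta\gtrsim(1-\lambda+\theta)^2,\qquad\theta\in(0,\pi/2].
\end{equation}
For the second we may assume, by weak approximation, that $\nu$ consists of atoms $\lambda_1>\dots>\lambda_N$. Zeros and poles interlace, so $\hat a(w)=\hat a(0)\prod_j(1-w^2\lambda_j')/(1-w^2\lambda_j)$ with $0\le\lambda_j'\le\lambda_j$. With $y=\cos2\theta$, the squared modulus of a factor is $(1+\lambda'^2-2\lambda'y)/(1+\lambda^2-2\lambda y)$. Its derivative in $y$ has the sign of $(\lambda-\lambda')(1-\lambda\lambda')\ge0$, as required. Finally, if $u$ and $v$ are neighbours, then $f_{u,v}(n+1)=p_n^{V\setminus\{v\}}(u,u)$. The case of general $u,v$ follows from \eqref{eq:conv}.
\end{proof}

\begin{lem}\label{lem:Sandwich}
Let $a$ be the convolution of some $p^B(v,v)$ with finitely many first passage laws, each taken on some comb. Then
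\[
\int_1^\infty Q_h(a)^kh^{1-2k}\dd h\lesssim\sum_na_n^k\lesssim\int_1^\infty\Phi_h(a)^kh^{1-2k}\dd h .
\]
\end{lem}

\begin{proof}
Let $a^*$ be the decreasing rearrangement of $a$, viewed as a step function on $(0,\infty)$. Then $Q_h(a)\le\int_0^{2h^2}a^*$. The first bound follows from Hardy's inequality $\int_0^\infty(T^{-1}\int_0^Ta^*)^k\dd T\lesssim\int_0^\infty(a^*)^k$.

For the second we use the Hardy--Littlewood inequality \cite[Chapter XII, \S3]{Zygmund}: the Fourier coefficients of $F\in L^1(-\pi,\pi)$ satisfy $\sum|c_n|^k\le C_k\int|F(\theta)|^k|\theta|^{k-2}\dd\theta$ for $k\ge2$. The sequence $a$ lives on one parity class, so $\hat a(w)$ equals $\hat b(w^2)$ or $w\hat b(w^2)$ for a sequence $b$ with the same $\ell^k$ norm. By \eqref{eq:circle} and $R_h^B\lesssim h$, we have $|\hat b(\varrho e^{\mathrm i\theta})|\lesssim|\theta|^{-1/2}$ uniformly in $\varrho<1$. So $b$ is the sequence of Fourier coefficients of its boundary function, and $\sum a_n^k\lesssim\int_0^{\pi/2}|\hat a(e^{\mathrm i\theta})|^k\theta^{k-2}\dd\theta$. By the monotonicity in Lemma~\ref{lem:Spectral} we may restrict to $\theta\le1$. Now substitute $\theta=h^{-2}$.
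\end{proof}

\section{The Green's function for collisions on an arbitrary comb}\label{sec:Green}

For any $z$ between $x$ and $y$, let $\Gamma^z_h(x,y)$ and $K^z(x,y;t)$ be given by \eqref{eq:K} with this $z$ in place of the centre, and with $\hh(x,z)\vee\hh(z,y)$ in place of $\hh_*$. Put
\[
T(\ell,\ell')=\int_{1\vee|\ell-\ell'|}^\infty(\ell\wedge\ell'\wedge h)^kh^{1-2k}\dd h .
\]
The aim of this Section is the following result, in which both sides may be infinite.

\begin{thm}\label{thm:Green}
There is a universal $c_1>0$ such that the following hold for every $H$.
\begin{enumerate}
\item For $u=(x,\ell)$ and $v=(y,\ell')$, we have $\cG(u,v)\asymp K(x,y;\ell\vee\ell')+\one_{\{x=y\}}T(\ell,\ell')$.
\item For $t\ge0$, we have $K(x,y;t)\asymp\int_1^\infty\Phi_h(p(x,y))^ke^{-c_1t/h}h^{1-2k}\dd h$.
\item For every $z$ between $x$ and $y$, we have $K^z(x,y;t)\lesssim K(x,y;t)$.
\end{enumerate}
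\end{thm}

\subsection{Return estimates and estimates in a tooth}

\begin{lem}\label{lem:Return}
For distinct $x,z\in\Z$ we have $R_h^V(x)\asymp r_h(x)$ and $R_h^{V\setminus\{z\}}(x)\asymp r_h(x)\wedge|x-z|$. If $B$ is the tooth at $x$ without its base, then $R_h^B((x,\ell))\asymp\ell\wedge h$ for $1\le\ell\le H_x$.
\end{lem}

\begin{proof}
Let $r=r_h(x)$ and $F(x)=1$. If $F(y)\le1/2$ for some $y\in\Z$ with $|y-x|\le r$, then the expression in \eqref{eq:R} is at least $1/(4r)$. Otherwise consider, for each such $y$, the lowest $\lceil m_h(y)\rceil$ vertices of its tooth. There $F$ either stays above $1/4$ or drops by $1/4$. In both cases the tooth contributes at least $m_h(y)/(16h^2)$, and the total is at least $1/(16r)$. Also, $R^B_h(v)$ is at most the distance from $v$ to $B^c$. This gives the upper bounds.

For the lower bounds on the backbone, let $\varrho=r$ or $\varrho=r\wedge|x-z|$, and take $F(y,\ell)=(1-|y-x|/\varrho)_+(1-\ell/h)_+$. The expression in \eqref{eq:R} is at most $2/\varrho+Ch^{-2}\sum_{|y-x|<r}m_h(y)$, which is $\lesssim1/\varrho$ by the minimality of $r$. In the tooth, take a tent function of half-width $\ell\wedge\lceil h\rceil$.
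\end{proof}

Let $\theta=h^{-2}$ and $\zeta=e^{-\mathrm i\theta}-1$. As functions of the starting point, generating functions of hitting times at $w=e^{\mathrm i\theta}$ solve
\begin{equation}\label{eq:harm}
\sum_{v'\sim v}(U(v)-U(v'))+\zeta\deg(v)U(v)=0
\end{equation}
off the target. Let $\vartheta$ be the solution of $\cosh\vartheta=1+\zeta$ with $\operatorname{Re}\vartheta>0$ and $|\operatorname{Im}\vartheta|<\pi$. As $\theta\to0$ we have $\vartheta^2\sim-2\mathrm i\theta$, so $\operatorname{Re}\vartheta\asymp|\vartheta|\asymp1/h$ for all $h\ge1$. Consequently $|\cosh t\vartheta|\asymp e^{t\operatorname{Re}\vartheta}$ and $|\sinh t\vartheta|\asymp(1\wedge\frac th)e^{t\operatorname{Re}\vartheta}$ for $t\ge0$. Solving \eqref{eq:harm} in the tooth at $y$ gives
\[
F_y(\ell):=\hat f_{(y,\ell),y}(e^{\mathrm i\theta})=\frac{\cosh((H_y-\ell)\vartheta)}{\cosh(H_y\vartheta)} .
\]
Hence, for $u=(y,\ell)$ and $v=(y,\ell')$ with $\ell\le\ell'$,
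\begin{equation}\label{eq:descent}
\Phi_h(f_{v,u})\lesssim e^{-c(\ell'-\ell)/h},\qquad\text{and}\qquad Q_h(f_{v,u})\gtrsim1\ \text{ if }h\ge\ell'-\ell .
\end{equation}
The second bound holds because the descent is stochastically faster than on a half-line. We shall also use
\begin{equation}\label{eq:alphabeta}
\alpha_y:=\sum_{\ell=1}^{H_y}|F_y(\ell)-F_y(\ell-1)|^2\gtrsim\frac{(H_y\wedge h)^3}{h^4},\qquad
\beta_y:=\sum_{\ell=0}^{H_y}\deg(y,\ell)|F_y(\ell)|^2\gtrsim m_h(y).
\end{equation}
Indeed, $|F_y(\ell)|\gtrsim1$ for $\ell\le h$, and $|F_y(\ell)-F_y(\ell-1)|\gtrsim(H_y\wedge h)/h^2$ for $1\le\ell\le\lceil(H_y\wedge h)/2\rceil$.

\subsection{Crossing estimates}

The next two bounds are the main step in the proof of Theorem~\ref{thm:Green}.

\begin{prop}\label{prop:Cross}
Let $x,z\in\Z$ and $L=|x-z|$. Then
\begin{align}
\Phi_h(f_{x,z})&\lesssim\Big(1\wedge\frac{r_h(x)}L\Big)\Big(1\wedge\frac h{\hh(x,z)}\Big)&&\text{for }h\ge1,\label{eq:crossU}\\
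Q_h(f_{x,z})&\gtrsim1\wedge\frac{r_h(x)}L&&\text{for }h\ge\hh(x,z).\label{eq:crossL}
\end{align}
\end{prop}

\begin{proof}
We may assume $x<z$. Write $G=G_{x,z}$ and $\hh=\hh(x,z)$. Decomposing at the last visit to $x$ gives $f_{x,z}=p^{V\setminus\{z\}}(x,x)*\psi$, where
\[
\psi_n=\deg(x)P_x(\tau_z=n,\ X_j\ne x\text{ for }1\le j\le n).
\]
We have $\hat\psi(w)=wU(x+1)$ with $U(v)=E_v[w^{\tau_z};\tau_z<\tau_x]$. For $w=e^{\mathrm i\theta}$, insert $U(y,\ell)=U(y)F_y(\ell)$ into \eqref{eq:harm}. Summation by parts in the tooth yields
\[
2U(y)-U(y-1)-U(y+1)+\kappa_yU(y)=0\quad(x<y<z),\qquad\kappa_y=\alpha_y+\zeta\beta_y,
\]
with $U(x)=0$ and $U(z)=1$. We view $\kappa,\alpha,\beta$ as diagonal matrices. The Dirichlet Laplacian of the interval is $G^{-1}$ and has determinant $L$, so Cramer's rule gives
\begin{equation}\label{eq:det}
\hat\psi(w)=\frac w{L\det(1+G\kappa)} .
\end{equation}

\textbf{Upper bound.} Let $\mu_j$ be the eigenvalues of $\beta^{1/2}(G^{-1}+\alpha)^{-1}\beta^{1/2}$. Then $\det(1+G\kappa)=\det(1+G\alpha)\prod_j(1+\zeta\mu_j)$. Since $2\operatorname{Re}\zeta=-|\zeta|^2$,
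\[
|1+\zeta\mu|^2=1+|\zeta|^2(\mu^2-\mu)\ge\big(1-\tfrac12|\zeta|^2\big)\big(1+\tfrac12|\zeta|^2\mu^2\big)\ge e^{-\theta^2}(1+c\theta^2\mu^2).
\]
Moreover $\det(1+G\alpha)\ge1+\tr G\alpha$, and $(G^{-1}+\alpha)^{-1}\ge G/(1+\tr G\alpha)$ as quadratic forms. The latter gives $\sum_j\mu_j^2\ge\tr((G\beta)^2)/(1+\tr G\alpha)^2$. With \eqref{eq:alphabeta} we obtain
\begin{equation}\label{eq:detLB}
|\det(1+G\kappa)|^2\gtrsim e^{-L/h^4}\big(1+S_1(h)^2+S_2(h)\big),
\end{equation}
where
\[
S_1(h)=h^{-4}\sum_{y:\,H_y\ge1}G(y,y)m_h(y)^3,\qquad S_2(h)=h^{-4}\sum_{y,y'}G(y,y')^2m_h(y)m_h(y').
\]
Suppose that $\Lambda=\hh/h>1$. Then $\sigma_\hh(x,z)=\hh^4$ by continuity. As $G(y,y)\ge1/2$, this gives $S_1(\hh)+3S_2(\hh)\ge1$. Also $S_1(h)\ge\Lambda S_1(\hh)$ and $S_2(h)\ge\Lambda^2S_2(\hh)$. So the bracket in \eqref{eq:detLB} is always $\gtrsim(1\vee\hh/h)^2$. If $L\le h^4$, then \eqref{eq:crossU} follows from \eqref{eq:det} and Lemmas~\ref{lem:Spectral} and~\ref{lem:Return}.

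Let now $L>h^4$. Put $h'=h\vee A$ and $L_0=\lceil Ah'\rceil\le h'^4$, where $A$ is a large universal constant. Every interval of length $L_0$ has $S_2(h')\gtrsim A^4$, so by \eqref{eq:detLB} its first passage law has $\Phi_{h'}\le1/2$. Therefore $\Phi_h(f_{x,z})\le\Phi_{h'}(f_{x,z})\le2^{-\lfloor L/L_0\rfloor}\lesssim L^{-3}$. This implies \eqref{eq:crossU}, because $\hh\le L^2$.

\textbf{Lower bound.} By Lemmas~\ref{lem:Spectral} and~\ref{lem:Return} it suffices to prove $Q_h(\psi)\gtrsim1/L$, and we may assume $L\ge2$. Let $B=\{(y,\ell)\in V:x<y<z,\ \ell<h\}$ and $B'=B\setminus\Z$. Let $\psi'\le\psi$ be the contribution of paths whose intermediate vertices lie in $B$. Its total mass is given by \eqref{eq:det} with $w=1$ and $\kappa_y=\one_{\{H_y\ge\lceil h\rceil\}}/\lceil h\rceil$. Here $\tr G\kappa\le\sigma_h(x,z)/h^4\le1$, so this mass is at least $1/(eL)$.

Let $P_B$ be the restriction of the transition matrix to $B$. Cramer's rule on the tree $B$ shows that $\hat\psi'(w)$ is a constant multiple of
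\[
w^L\frac{\det(1-wP_{B'})}{\det(1-wP_B)}=w^L\exp\Big(\sum_{n\ge1}\frac{w^n}n\big(\tr P_B^n-\tr P_{B'}^n\big)\Big).
\]
The differences of traces are nonnegative. So, with $g^B=\sum_np_n^B$, the probability law proportional to $\psi'$ has variance
\[
\sum_nn\big(\tr P_B^n-\tr P_{B'}^n\big)\le\tr(1-P_B)^{-2}-\tr(1-P_{B'})^{-2}\le9\sum_{u,v\in B}\big(g^B(u,v)^2-g^{B'}(u,v)^2\big).
\]
For $u$ above $y$ and $v$ above $y'$, we have $0\le g^B(u,v)-g^{B'}(u,v)\le G(y,y')$ and $g^{B'}(u,v)\le m_h(y)\one_{\{y=y'\}}$. There are at most $2m_h(y)$ vertices of $B$ above $y$. Hence the variance is $\lesssim\sigma_h(x,z)\le h^4$, and Chebyshev's inequality gives $Q_h(\psi')\gtrsim1/L$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:Green}]
If $\gamma_h\ge0$ is nondecreasing in $h$ and $t\ge1$, then
\begin{equation}\label{eq:int}
\int_1^\infty\gamma_h^k\Big(1\wedge\frac ht\Big)^{2k}h^{1-2k}\dd h\lesssim\int_t^\infty\gamma_h^kh^{1-2k}\dd h,
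\end{equation}
since the range $h\le t$ contributes at most $\gamma_t^kt^{2-2k}$.

Let $t\ge0$, and let $f$ be a convolution of first passage laws such that $\Phi_h(f)\lesssim e^{-ct/h}$, and $Q_h(f)\gtrsim1$ for $h\ge t$. For $z$ between $x$ and $y$,
\[
a:=f*p(x,y)=f*f_{x,z}*p(z,z)*f_{y,z}.
\]
By \eqref{eq:crossL} and Lemmas~\ref{lem:Spectral} and~\ref{lem:Return}, we have $Q_h(a)\gtrsim\Gamma^z_h(x,y)$ for $h\ge t\vee\hh(x,z)\vee\hh(z,y)$. Splitting at the centre instead, \eqref{eq:crossU} and Lemma~\ref{lem:Scales}(3) give $\Phi_h(p(x,y))\lesssim\Gamma_h(x,y)(1\wedge h/\hh_*(x,y))^2$. Lemma~\ref{lem:Sandwich} and \eqref{eq:int} now yield
\begin{equation}\label{eq:chain}
K^z(x,y;t)\lesssim\sum_na_n^k\lesssim\int_1^\infty\Phi_h(p(x,y))^ke^{-ckt/h}h^{1-2k}\dd h\lesssim K(x,y;t).
\end{equation}
When $z$ is the centre, all four terms are comparable. Taking for $f$ the law of the passage time from $0$ to $\lceil t\rceil$ on $\Z$, for which $\Phi_h(f)=e^{-\lceil t\rceil\operatorname{Re}\vartheta}$, we obtain (2) and (3).

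For (1), the paths from $u$ to $v$ which visit the backbone contribute $f_{u,x}*f_{v,y}*p(x,y)$ to $p(u,v)$. By \eqref{eq:descent}, we may apply \eqref{eq:chain} to this sequence with $t=\ell\vee\ell'$. Other paths exist only if $x=y$ and $\ell,\ell'\ge1$. For $\ell\le\ell'$ they contribute $f_{v,u}*p^B(u,u)$, where $B$ is the tooth without its base. The sum of the $k$-th powers of this sequence is $\asymp T(\ell,\ell')$, by Lemmas~\ref{lem:Spectral}, \ref{lem:Sandwich} and~\ref{lem:Return} together with \eqref{eq:descent} and \eqref{eq:int}.
\end{proof}

\section{A necessary and sufficient condition for infinitely many collisions}\label{sec:Main}

In this Section we prove the main result.

\begin{thm}\label{thm:Main}
Let $H:\Z\to\N_0$ and $k\in\{2,3\}$. If $K(0,0)=\infty$, then $\Comb(\Z,H)$ has the infinite $k$-collision property. If $K(0,0)<\infty$, the following hold.
\begin{enumerate}
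\item For every finite interval $D\subseteq\Z\setminus\{0\}$, we have $P_0(\Col(D))\asymp\cC(D)$.
\item $\Comb(\Z,H)$ has the infinite $k$-collision property if and only if
\[
\sum_{n\ge0}\big(\cC(D_n)+\cC(-D_n)\big)=\infty .
\]
\end{enumerate}
\end{thm}

If $K(0,0)=\infty$, then $\cG(0,0)=\infty$, so the product chain returns to its starting point infinitely often. From now on we assume $K(0,0)<\infty$. Then all values of $K$ are finite, by Lemma~\ref{lem:Scales}(1) and (2). By reflection we may work on the positive half-line.

\subsection{Monotonicity of the Martin kernel}

\begin{lem}\label{lem:Mono}
If $0\le x'\le x\le y\le y'$ and $0\le t\le t'$, then
\[
K(x',y';t')\lesssim K(x,y;t)\qquad\text{and}\qquad M(x',y';t')\lesssim M(x,y;t).
\]
\end{lem}

\begin{proof}
Replace $K$ by the integral in Theorem~\ref{thm:Green}(2). We show that both bounds then hold with constant $1$. The first follows from \eqref{eq:conv}, as $\Phi_h(f_{u,v})\le1$. It also shows that $M$ does not increase when $x$ is replaced by $x'$.

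Since $p(0,y)=f_{0,x}*p(x,y)$, the quantity $1/M(x,y;t)$ is the mean of $\Phi_h(f_{0,x})^k$ under the probability measure proportional to $\Phi_h(p(x,y))^ke^{-c_1t/h}h^{1-2k}\dd h$. Replacing $(y,t)$ by $(y',t')$ multiplies this density by $\Phi_h(f_{y',y})^ke^{-c_1(t'-t)/h}$. By Lemma~\ref{lem:Spectral}, both this factor and $\Phi_h(f_{0,x})^k$ are nondecreasing in $h$. They are therefore positively correlated, and the mean does not decrease.
\end{proof}

\subsection{Reduction to pieces}

Fix a finite interval $D\subseteq\N$. Throughout, $\xi=(x,i)$ and $\eta=(y,j)$ denote pieces. For a probability measure $\mu$ on the pieces, put
\[
N(\xi,\eta)=\frac{K(x,y;2^{i\vee j})}{K(0,x;2^i)\wedge K(0,y;2^j)},\qquad
\cE(\mu)=\sum_{\xi,\eta}\mu(\xi)\mu(\eta)N(\xi,\eta)+\sum_\xi s(\xi)\mu(\xi)^2 .
\]

\begin{lem}\label{lem:Pieces}
We have $P_0(\Col(D))^{-1}\asymp\inf_\mu\cE(\mu)$.
\end{lem}

\begin{proof}
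Insert Theorem~\ref{thm:Green}(1) into \eqref{eq:BPP}. We shall only match a piece $(x,i)$ with vertices $(x,\ell)$ for which $\ell\vee1\asymp2^i$. By Lemma~\ref{lem:Scales}(2), the part of the energy coming from $K$ is then comparable to the first sum in $\cE$. It remains to treat the part coming from $T$.

Given a measure $\tilde\mu$ on the vertices, let $\mu(x,i)$ be the mass of those $(x,\ell)$ with $2^i\le\ell+1<2^{i+1}$. Let $i\ge1$ and $1\le h\le2^{i+1}$. By the Cauchy--Schwarz inequality, the pairs of such vertices with $|\ell-\ell'|\le h$ have $\tilde\mu\otimes\tilde\mu$-mass $\gtrsim h2^{-i}\mu(\xi)^2$. So the $T$-energy of these vertices is $\gtrsim\mu(\xi)^22^{-i}\int_1^{2^{i+1}}h^{2-k}\dd h\asymp\mu(\xi)^2/\chi_i$. For $i=0$ we have $s(\xi)\le4N(\xi,\xi)$, since $K(x,x)\ge1/4$. Hence the energy of $\tilde\mu$ in \eqref{eq:BPP} is $\gtrsim\cE(\mu)$.

Conversely, given $\mu$, spread $\mu(x,i)$ uniformly over the heights $2^{i-1}\le\ell<2^i$, or put it at the base if $i=0$. For $i\le j$, the average of $T$ between $(x,i)$ and $(x,j)$ is $\lesssim2^{-k(j-i)}/\chi_j$. For $j-i\le1$ this holds because a proportion $\lesssim h2^{-j}$ of the pairs has $|\ell-\ell'|\le h$. For $j-i\ge2$ it holds because $T\lesssim2^{ik}4^{-j(k-1)}$. By Lemma~\ref{lem:Scales}(2), $s(x,j)\le4^{(k-1)(j-i)}s(x,i)$. So the contribution of $T$ is at most a constant times
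\[
\sum_x\sum_{i\le j}2^{-(j-i)}\sqrt{s(x,i)s(x,j)}\,\mu(x,i)\mu(x,j)\lesssim\sum_\xi s(\xi)\mu(\xi)^2.\qedhere
\]
\end{proof}

\subsection{Comparison with the tree}

For $\lambda>0$, let $\Pi_\lambda$ be the first partition in the merging procedure in which all unions of two adjacent blocks have $M[\cdot]\le\lambda$. For $I\in\Pi_\lambda$, let $U_\lambda(I)$ be the set of pieces above $I$ with $\rho(\xi)>\lambda$. If this set is not empty, then $M[I]>\lambda$.

The paths from the root to the attachment points of $\xi$ and $\eta$ share a resistance greater than $\lambda$ exactly when $\xi$ and $\eta$ lie in the same set $U_\lambda(I)$. Thomson's principle therefore gives $\cC(D)^{-1}=\inf_\mu\cE_{\mathrm{tree}}(\mu)$, where
\begin{equation}\label{eq:tree}
\cE_{\mathrm{tree}}(\mu)=\int_0^\infty\sum_{I\in\Pi_\lambda}\mu(U_\lambda(I))^2\dd\lambda+\sum_\xi s(\xi)\mu(\xi)^2 .
\end{equation}

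\begin{prop}\label{prop:Tree}
For every $\mu$, we have $\cE(\mu)\asymp\cE_{\mathrm{tree}}(\mu)$.
\end{prop}

\begin{proof}
\textbf{Upper bound on $\cE$.} For $x\le y$, Lemma~\ref{lem:Mono} gives
\[
N(\xi,\eta)\lesssim M(x,y;2^{i\vee j})\lesssim M[\iv xy]\wedge\rho(\xi)\wedge\rho(\eta).
\]
If the last minimum exceeds $\lambda$, then $\iv xy$ does not contain two adjacent blocks of $\Pi_\lambda$. So at most one block lies strictly between those of $x$ and $y$. The $\mu\otimes\mu$-mass of such pairs, in either order, is thus at most $5\sum_I\mu(U_\lambda(I))^2$. Integration in $\lambda$ gives $\cE\lesssim\cE_{\mathrm{tree}}$.

\textbf{Lower bound on $\cE$.} Fix $\lambda$ and $I=\iv ab\in\Pi_\lambda$ with $U=U_\lambda(I)\ne\varnothing$. For a small universal $\varepsilon>0$, put
\[
Y=\sum_{\xi,\eta\in U}\mu(\xi)\mu(\eta)\one_{\{N(\xi,\eta)\ge\varepsilon\lambda\}}+\sum_{\xi\in U}\mu(\xi)^2\sqrt{s(\xi)/\lambda}.
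\]
It suffices to prove
\begin{equation}\label{eq:goal}
\mu(U)^2\lesssim Y .
\end{equation}
Indeed, summing $Y$ over $I$ and integrating in $\lambda$ gives at most
\[
\varepsilon^{-1}\sum_{\xi,\eta}\mu(\xi)\mu(\eta)N(\xi,\eta)+2\sum_\xi\mu(\xi)^2\sqrt{s(\xi)\rho(\xi)},
\]
which is $\lesssim\cE(\mu)$ because $\rho(\xi)\le N(\xi,\xi)$.

\emph{Step 1: high pieces.} For arbitrary integers $a'\le b'$, let
\[
W(a',b')=\{(x,i)\in U:\ a'\le x\le b',\ 2^i>\hh_*(a',b')\}.
\]
We claim that
\begin{equation}\label{eq:high}
\mu(W(a',b'))^2\lesssim Y .
\end{equation}
Let $z$ be the centre of $\iv{a'}{b'}$. For $\xi\in W(a',b')$, let $\pi=\pi(x)$ be a point of $\{a',z,b'\}$ nearest to $x$. Put $d(x)=|x-\pi|$ and $t(\xi)=\inf\{h\ge2^i:r_h(\pi)\ge4d(x)\}$. Then $r_h(x)\le5d(x)$ for $2^i\le h<t(\xi)$, and $r_h(x)\le\frac54r_h(\pi)$ for $h>t(\xi)$. Hence
\begin{equation}\label{eq:split}
K(x,x;2^i)=\int_{2^i}^\infty r_h(x)^kh^{1-2k}\dd h\lesssim d(x)^k4^{-i(k-1)}+K(\pi,\pi;t(\xi)).
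\end{equation}
Call $\xi$ \emph{exceptional} if the first term on the right is the larger one, and \emph{regular} otherwise.

Let $\xi,\eta$ be regular pieces with the same $\pi$, and with $t(\xi)\le t(\eta)$. For $h>t(\eta)$, both $x$ and $y$ are within distance $r/4$ of $\pi$, where $r=r_h(\pi)$. The minimality of $r$ and Lemma~\ref{lem:Scales}(4) give $\hh(x,y)\le h$. Moreover $r_h\ge3r/4\ge|x-y|$ between $x$ and $y$, so $\Gamma_h(x,y)\ge3r/4$. As $t(\eta)\ge2^{i\vee j}$, it follows that
\[
K(x,y;2^{i\vee j})\gtrsim K(\pi,\pi;t(\eta))\gtrsim K(y,y;2^j).
\]
Thus $N(\xi,\eta)\gtrsim M(y,y;2^j)\ge\rho(\eta)>\lambda$. There are at most three values of $\pi$, so for small $\varepsilon$ the squared mass of the regular pieces is at most $3Y$.

If $\xi$ is exceptional, then \eqref{eq:split} and $\chi_i\le2^{i(k-2)}$ give
\[
\lambda/s(\xi)\le\chi_iK(x,x;2^i)\lesssim(d(x)/2^i)^k .
\]
Let $h=\hh_*(a',b')$. Every $x$ carrying a piece of $W(a',b')$ has $m_h(x)=h$. We have $\sigma_h(a',z)\vee\sigma_h(z,b')\le h^4$, and the diagonal values of the two kernels $G$ involved are at least $d(x)/2$. So the first sum in \eqref{eq:sigma} shows that the values $d(x)$ of these sites add up to at most $4h$. Summing also over $2^i>h$, we get $\sum_{\xi\in W(a',b')}d(x)/2^i\le8$. Since $k\ge2$, the sum of $\sqrt{\lambda/s(\xi)}$ over the exceptional pieces is bounded. By the Cauchy--Schwarz inequality their squared mass is $\lesssim Y$. This proves \eqref{eq:high}.

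\emph{Step 2: low pieces.} Let $U'=U\setminus W(a,b)$. Take $\xi,\eta\in U'$ with $x\le y$, and suppose that $\xi\notin W(0,y)$. Then $2^i\le\hh_*(0,y)$, so $K(0,y;2^j)=K(0,y;2^{i\vee j})$ by \eqref{eq:K}. As $2^{i\vee j}\le\hh_*(a,b)$, Lemma~\ref{lem:Mono} gives
\[
N(\xi,\eta)\ge M(x,y;2^{i\vee j})\gtrsim M(a,b;\hh_*(a,b))\ge M(a,b)>\lambda .
\]
Here we used $K(a,b;\hh_*(a,b))=K(a,b)$. For small $\varepsilon$ we deduce, using \eqref{eq:high}, that
\[
\mu(U')^2\le Y+2\sum_{\eta\in U'}\mu(\eta)\mu(W(0,y))\le Y+C\mu(U')\sqrt Y .
\]
So $\mu(U')^2\lesssim Y$. Together with \eqref{eq:high} for $W(a,b)$, this proves \eqref{eq:goal}.
\end{proof}

\subsection{Second moment method and conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Part (1) follows from Lemma~\ref{lem:Pieces} and Proposition~\ref{prop:Tree}. By transience, each vertex sees finitely many collisions. If the series in (2) converges, the Borel--Cantelli lemma therefore shows that the total number of collisions is finite.

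Suppose instead that $\sum_nq_n=\infty$, where $q_n=P_0(\Col(D_n))$. Let $V_n$ be the finite set of vertices above $D_n$. For $v\in V_n$, let $e_n(v)$ be $\deg(v)^k$ times the $P_v$-probability of no collision in $V_n$ at positive times. The last exit decomposition reads
\[
P_u(\Col(D_n))=\sum_{v\in V_n}\cG(u,v)e_n(v).
\]
Let $Z_n$ be the number of collisions in $V_n$, a collision at $v$ being counted with weight $e_n(v)\deg(v)^{-k}\le1$. Then $E_0[Z_n]=q_n$, and
\[
E_0[Z_nZ_l]\le\sum_{u\in V_n,\,v\in V_l}e_n(u)e_l(v)\,\cG(u,v)\big(\cG(0,u)+\cG(0,v)\big).
\]
For $n=l$ this is at most $2q_n$. Let $n<l$, $u=(x,\ell)$ and $v=(y,\ell')$. By Theorem~\ref{thm:Green} and Lemma~\ref{lem:Mono}, we have $\cG(u,v)\lesssim\cG(x,v)$ and
\[
\frac{\cG(u,v)}{\cG(0,u)}\lesssim M(x,y;\ell\vee\ell')\lesssim M(x,y;\ell')\asymp\frac{\cG(x,v)}{\cG(0,v)} .
\]
Hence $E_0[Z_nZ_l]\lesssim q_n\max_{x\in D_n}\sum_{v\in V_l}\cG(x,v)e_l(v)$.

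Now $p(x,v)=f_{x,0}*p(0,v)+p^{V\setminus\{0\}}(x,v)$. By Young's inequality, $\cG(x,v)\lesssim\cG(0,v)+\cG^\circ(x,v)$, where $\cG^\circ$ is defined like $\cG$ for walks killed at $0$. The sum $\sum_v\cG^\circ(x,v)e_l(v)$ is the $P_x$-probability that a last collision in $V_l$ occurs, and does so before any walk visits $0$. This is at most $P_x(\tau_{2^l}<\tau_0)\le2^{n+1-l}$. Therefore
\[
E_0[Z_nZ_l]\lesssim q_n(q_l+2^{n-l}).
\]
With $S=\sum_{n\le n_0}q_n$, the variable $\sum_{n\le n_0}Z_n$ has mean $S$ and second moment $\lesssim S^2+S$. Letting $n_0\to\infty$, the Paley--Zygmund inequality gives $P_0(\sum_nZ_n=\infty)>0$. The $0$-$1$ law completes the proof.
\end{proof}

\begin{cor}\label{cor:Stable}
Suppose that $A^{-1}\le(H'_x+1)/(H_x+1)\le A$ for all $x$. Then $\Comb(\Z,H')$ has the infinite $k$-collision property if and only if $\Comb(\Z,H)$ does.
\end{cor}

\begin{proof}
Mark the quantities associated with $H'$ by a prime. Since $m'_{Ah}\le Am_h$, we have $r'_{Ah}\ge r_h$ and $\hh'\le A\hh$. Let $z$ be the centre of $\iv xy$ for $H$. By Theorem~\ref{thm:Green}(3) and a change of variables,
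\[
K'(x,y;t)\gtrsim K'^{\,z}(x,y;t)\ge A^{2-2k}K(x,y;t).
\]
By symmetry $K\asymp K'$. Assume that these are finite, and let $i_0=\lceil\log_2A\rceil$. The map $(x,i)\mapsto(x,(i-i_0)_+)$ sends pieces for $H$ to pieces for $H'$. It is at most $(i_0+1)$-to-one, and changes $N$ and $s$ by bounded factors. So $\inf\cE'\lesssim\inf\cE$, and conversely. The two series in Theorem~\ref{thm:Main}(2) are thus comparable term by term.
\end{proof}

\section{Phase transitions on wedge combs and random combs}\label{sec:Examples}

We now evaluate the criterion for two families of profiles.

\begin{thm}\label{thm:Wedge}
Let $0\le b\le a$. Let $H_x=\lfloor|x|\log^a|x|\rfloor$ for $x\le-2$ and $H_x=\lfloor x\log^bx\rfloor$ for $x\ge2$. Then $\Comb(\Z,H)$ has the infinite $2$-collision property if and only if $a\le2\vee\big((b+\frac32)\wedge(3-\frac b2)\big)$.
\end{thm}

\begin{thm}\label{thm:Random}
Let $\alpha\in[0,1]$ and $\gamma\in(0,1)$. Let $H_x=\lfloor(|x|\vee1)^\alpha\omega_x\rfloor$, where the $\omega_x\ge0$ are i.i.d.\ with $\mathbf P(\omega_0>t)\asymp t^{-\gamma}$ for $t\ge1$. Then $\mathbf P$-almost surely, $\Comb(\Z,H)$ has the infinite $2$-collision property if and only if $\gamma(3-2\alpha)\ge1$.
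\end{thm}

Throughout this Section, $n$ is large and $R=2^n$.

\subsection{Bounds on the conductance}

Retaining only the resistances $s(\xi)$, or only the wire at the root, and using Lemma~\ref{lem:Mono}, we get
\begin{equation}\label{eq:UB}
\cC(D_n)\le\sum_{(x,i)}\chi_iK(0,x;2^i),\qquad\cC(D_n)\lesssim\frac{K(0,2R-1)}{K(R,2R-1)} .
\end{equation}
Here, by Lemma~\ref{lem:Scales}(2),
\begin{equation}\label{eq:KUB}
K(0,x;t)\lesssim\int_{t\vee\hh_*(0,x)}^\infty r_h(0)^kh^{1-2k}\dd h .
\end{equation}
For a lower bound let $k=2$ and $j\in\N$. Suppose that $2^{j-1}\le H_x+1$ and $K(0,x;2^{j-1})\ge\kappa$ for all $x\in D_n$. Then
\begin{equation}\label{eq:LB}
\cC(D_n)\gtrsim\frac{\kappa(Rj)^2}{Rj+\Sigma},\qquad\Sigma=\int_1^\infty(j\wedge\log_22h)^2\sum_{x\in D_n}r_h(x)^2(r_h(x)\wedge R)\,\frac{\mathrm dh}{h^3}.
\end{equation}
To see this, insert into $\cE$ the uniform measure on the pieces $(x,i)$ with $i<j$. At most $j\wedge\log_22h$ values of $i$ satisfy $2^i\le h$. By Lemma~\ref{lem:Scales}(2), the sum of $\Gamma_h(x,y)^2$ over those $y\in D_n$ with $r_h(y)\le r_h(x)$ is $\lesssim r_h(x)^2(r_h(x)\wedge R)$.

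\subsection{Asymmetric wedge combs}

\begin{proof}[Proof of Theorem~\ref{thm:Wedge}]
For large $h$ we have $r_h(0)\asymp h^{2/3}\log^{-a/3}h$, so $K(0,0)<\infty$. Consider the side with exponent $g\in\{a,b\}$, reflected if necessary so that it is the positive one. Put
\[
h_R=R^{3/2}n^{g/2},\qquad\kappa=R^{-1}n^{-(2a+g)/3}\asymp r_{h_R}(0)^2/h_R^2 .
\]
By Lemma~\ref{lem:Scales}(5), $\hh_*(0,x)\gtrsim h_R$ for $x\in D_n$, so \eqref{eq:KUB} gives $K(0,x)\lesssim\kappa$. For $h\ge Ch_R$ we have $r_h\ge R/2$ on $D_n$, and $\hh(0,2R)\le h$ by Lemma~\ref{lem:Scales}(4). It follows that $K(R,2R-1)\gtrsim R^2/h_R^2=R^{-1}n^{-g}$. Theorem~\ref{thm:Green}(3) with $z=0$ also gives $K(0,x;h_R)\gtrsim\kappa$ on $D_n$.

There are $\lesssim Rn$ pieces above $D_n$, so \eqref{eq:UB} gives $\cC(D_n)\lesssim\kappa Rn^{1\wedge g}$. For the matching bound we use \eqref{eq:LB} with $j=n$. For $x\in D_n$,
\[
r_h(x)\lesssim\begin{cases}h^{1/2},&h\le Rn^g,\\ h(Rn^g)^{-1/2},&Rn^g\le h\le h_R,\\ R(h/h_R)^{2/3},&h\ge h_R.\end{cases}
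\]
The first range contributes $\lesssim R$ to $\Sigma$, and each of the others $\lesssim Rn^{2-g}$. So $\cC(D_n)\gtrsim\kappa Rn^2/(n+n^{2-g})$, and altogether
\[
\cC(D_n)\asymp n^{(1\wedge g)-(2a+g)/3}.
\]
For $g=a$ the sum diverges exactly when $a\le2$. For $g=b$ it diverges exactly when $a\le(b+\frac32)\wedge(3-\frac b2)$. Now apply Theorem~\ref{thm:Main}.
\end{proof}

\subsection{Random combs}

\begin{proof}[Proof of Theorem~\ref{thm:Random}]
Let $q=q(h)=(1\wedge R^\alpha/h)^\gamma$. Each site $y$ with $|y|\ge R/8$ has $m_h(y)=h$ with probability $\gtrsim q$.

\textbf{Case 1: $\gamma(3-2\alpha)<1$.} Put $\delta=(1-\gamma(3-2\alpha))/4$ and $h_R=R^{3/2+\delta}$. Then $Rq(h_R)=R^{1/2+(2-\gamma)\delta}$. By Chernoff's bound and the Borel--Cantelli lemma, almost surely for all large $n$, every interval $J\subseteq[R/8,2R]$ with at least $R/8$ sites satisfies
\[
R\,m_{h_R}(J)\gtrsim R^2q(h_R)h_R=R^{(1-\gamma)\delta}h_R^2 .
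\]
Hence $r_{h_R}(0)\le2R$, so that $r_h(0)\lesssim h^{2/3}$ for large $h$ and $K(0,0)<\infty$. Also $\hh_*(0,x)\ge h_R$ on $D_n$, by Lemma~\ref{lem:Scales}(5). Now \eqref{eq:UB} and \eqref{eq:KUB} give $\cC(D_n)\lesssim R\sum_{i\ge0}(2^i\vee h_R)^{-2/3}\lesssim nR^{-2\delta/3}$. The same holds for $-D_n$, so the series converges.

\textbf{Case 2: $\gamma(3-2\alpha)\ge1$.} Then $\gamma\ge1/3$, and $h_R:=R^{(2+\alpha\gamma)/(1+\gamma)}$ lies in $[R^\alpha,R^{3/2}]$. Fix $\varepsilon>0$. We have $\mathbf E[m_{h_R}(\iv{-6R}{6R})]\lesssim R^{1+\alpha\gamma}h_R^{1-\gamma}=h_R^2/R$. By Markov's inequality, with probability at least $1-\varepsilon$ we have $4R\,m_h(\iv{-6R}{6R})<h^2$ for all $h\ge C_\varepsilon h_R$. For such $h$, $r_h\ge4R$ on $\iv0{2R}$ and $\hh(0,2R)\le h$. So $K(0,x)\ge c_\varepsilon R^2/h_R^2$ on $D_n$.

We apply \eqref{eq:LB} with $j=1$. Let $\varrho=\sqrt{h/q}$, and note that $\varrho q\ge1$. If $x\in D_n$ and $r_h(x)>\lceil t\varrho\rceil$, then fewer than $\varrho q/t$ sites $y\in[x,x+t\varrho]$ have $m_h(y)=h$. For large $t$ this has probability at most $e^{-ct}$. Hence $\mathbf E[r_h(x)^2(r_h(x)\wedge R)]\lesssim\varrho^2(\varrho\wedge R)$. We have $\varrho=\sqrt h$ for $h\le R^\alpha$, and $\varrho=R(h/h_R)^{(1+\gamma)/2}$ otherwise. So $\varrho^3/h^2\le R^3/h_R^2$ for all $h\le h_R$, and
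\[
\mathbf E[R+\Sigma]\lesssim R+R\int_1^{h_R}\frac{\varrho^3}{h^3}\dd h+R^2\int_{h_R}^\infty\frac{\varrho^2}{h^3}\dd h\lesssim\frac{nR^4}{h_R^2}.
\]
Thus, with probability at least $1-2\varepsilon$, either $K(0,0)=\infty$ or $\cC(D_n)\ge c_\varepsilon/n$.

For $t>0$ let $B$ be the event that $K(0,0)<\infty$ and $\sum_n\cC(D_n)\le t$. Then $t\ge\sum_{n\ge n_0}(\mathbf P(B)-2\varepsilon)c_\varepsilon/n$ for some $n_0$, which forces $\mathbf P(B)\le2\varepsilon$. As $\varepsilon$ and $t$ are arbitrary, Theorem~\ref{thm:Main} gives the claim.
\end{proof}

\begin{obs}
The criterion is as quick to apply for triple collisions. Take i.i.d.\ teeth with $\mathbf P(H_0>t)\asymp1/t$, the boundary case treated in \cite{DNNS}. Chernoff's bound for the numbers of teeth longer than $2^i$, $i\le n/2$, shows that almost surely $m_R(J)\gtrsim Rn$ for all large $n$ and all $J$ as in Case 1. Hence $r_h(0)\lesssim h\log^{-1/2}h$, and $\hh_*(0,x)\ge R$ on $D_n$. By \eqref{eq:UB} and \eqref{eq:KUB}, $\cC(D_n)\lesssim n^{-3/2}\sum_{(x,i)}\chi_i/(2^i\vee R)$. The right-hand side has expectation $\lesssim n^{-3/2}\log n$, which is summable. This recovers the finite triple collision property proved there.
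\end{obs}

\end{document}
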